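# The equivalence of Laguerre and Jacobi pseudo-Wronskians from one column expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Laguerre or Jacobi pseudo-Wronskian is indexed by two Maya diagrams. Translating the diagrams and shifting the parameters changes it only by an elementary factor. We prove this theorem for both families at once, in about a page, starting from the classical differential equation. The proof contains a single determinant reduction: expansion along the column $(1,0,\dots,0)^T$. The same argument gives the proportionality constant, with its sign, in closed form.

## 1. Known results and what is new

The equivalence relations are the main results of Gómez-Ullate, Grandati and Milson [1, §§6–7]. Their proof uses Crum's formulas and tables of shape-invariance formulas for two Schrödinger potentials. It derives four one-step relations, multiplies the resulting gauge factors, and converts the result back to polynomials.

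Several other proofs are known.

- Odake [2] treated chains of seeds that belong to one Maya diagram.
- Takemura [3] proved the Jacobi case from sixteen two-seed Wronskian identities and an induction on the size of the determinant.
- The most elementary proofs I know are those of Bonneux and Kuijlaars [4, Theorem 4.2] for Laguerre and of Bonneux [5, Theorem 4.2] for Jacobi. They follow the Hermite argument of [6]. From the classical tables of derivatives they obtain reductions for the four ways in which a seed of degree zero can occur, and then they iterate these reductions. Constants can be tracked through the iteration; see also [7].

Masoero and Ruzza [8, Theorem 2.5] recently gave an exactly normalized statement for two of the four kinds of Laguerre seeds. For all four kinds they refer to [4].

The equivalence itself is therefore known. This paper simplifies its proof in three ways.

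1. **One reduction replaces four for each family.** A unit translation followed by a reflection is an involution that exchanges the diagrams containing $0$ with those not containing $0$. So it suffices to treat the case in which one seed is the constant $1$.
2. **One lemma covers both families.** The tables of derivatives and of shape-invariance formulas are replaced by differentiating one differential equation. No Darboux–Crum theory is used, and no gauge factors accumulate.
3. **The constant needs no bookkeeping.** An explicit product obeys the same rules as the Wronskian, so the constant is the ratio of its initial and final values.

We also treat all degenerate parameters, and show that the Jacobi hypothesis printed in [1] needs a small correction.

The following ingredients are borrowed. The identities

$$
\operatorname{Wr}[hf_1,\dots,hf_r]=h^r\operatorname{Wr}[f_1,\dots,f_r],\qquad
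\operatorname{Wr}[1,f_2,\dots,f_r]=\operatorname{Wr}[f_2',\dots,f_r'] \tag{1}
$$

also underlie [4–6]. The first is Leibniz's rule and row operations; the second is expansion along the first column. Reflections of the parameters are used in [1, 2, 5]. Prefactors like the one in (3) below appear in [4, 5]. For two kinds of seeds, the product (4) appears as a leading coefficient in [4, 5, 8].

## 2. Statement

### Seeds

We use the following notation for the two families.

| | $x$ | $y$ | $\varepsilon=y'$ | $u$ | $v$ | $Q_n^{uv}$ |
|---|---|---|---|---|---|---|
| Laguerre | $z$ | $1$ | $0$ | $x^\alpha$ | $e^{\beta z}$, $\beta=\pm1$ | $L_n^{\alpha}(-\beta z)$ |
| Jacobi | $z-1$ | $z+1$ | $1$ | $x^\alpha$ | $y^\beta$ | $P_n^{(\alpha,\beta)}(z)$ |

The usual Laguerre case is $\beta=-1$. In both families $u'/u=\alpha/x$ and $v'/v=\beta/y$. We work on $z>1$; the final identities are between rational functions of $z$.

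Call $(u,v)$ *generic* if $\alpha\notin\mathbb Z$ in the Laguerre case, and if $\alpha,\beta,\alpha\pm\beta\notin\mathbb Z$ in the Jacobi case. Genericity is preserved by $u\mapsto1/u$, by $v\mapsto 1/v$, and by $(u,v)\mapsto(xu,yv)$ and its inverse.

Put $w=uv$. For $g\in\{1,u,v,uv\}$, the weight $w/g^2$ is obtained from $w$ by changing signs of parameters. The *seed of type $g$ and degree $n\ge0$* is

$$
Q_n^{\,w/g^2}\big/g .
$$

The next table gives the labels of the seeds, as in [1], and polynomials $s,t$ with $g'/g=t/s$.

| type $g$ | $1$ | $u$ | $v$ | $uv$ |
|---|---|---|---|---|
| seed of degree $n$ | $\psi_n$ | $\phi_n$ | $\phi_{-1-n}$ | $\psi_{-1-n}$ |
| $s$ | $1$ | $x$ | $y$ | $xy$ |
| $t$ | $0$ | $\alpha$ | $\beta$ | $\alpha y+\beta x$ |

In particular $\psi_0=1$.

### Pseudo-Wronskians

A *Maya diagram* is a set $M\subset\mathbb Z$ whose symmetric difference $I(M)=M\,\triangle\,\mathbb Z_{<0}$ is finite. Given Maya diagrams $M$ and $N$, list the seeds $\psi_n$ for $n\in I(M)$ and $\phi_n$ for $n\in I(N)$, in any fixed order, as $f_1,\dots,f_r$. Let $g_j,s_j$ be the table entries belonging to $f_j$. The *pseudo-Wronskian* is

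$$
\mathcal P(M,N;u,v)=\det\Big(g_j\,s_j^{\,r-1}f_j^{(i-1)}\Big)_{i,j=1}^r . \tag{2}
$$

An empty determinant equals $1$. Since $g'/g=t/s$, the entries are polynomials in $z$ and the parameters.

Let $p$ count the listed seeds of type $u$ or $uv$, and let $q$ count those of type $v$ or $uv$. Taking the common factor out of each column of (2) gives

$$
\Omega(M,N;u,v):=\frac{\mathcal P(M,N;u,v)}{x^{p(p-1)}\,y^{q(q-1)}}
=(u\,x^{r-p})^p\,(v\,y^{r-q})^q\,\operatorname{Wr}[f_1,\dots,f_r]. \tag{3}
$$

For generic parameters write $f_j\sim c_j\,z^{\nu_j}e^{\gamma_jz}$ as $z\to+\infty$, and put

$$
K[f_1,\dots,f_r]=\prod_j c_j\prod_{i<j}\Delta_{ij},\qquad
\Delta_{ij}=\begin{cases}\gamma_j-\gamma_i&\text{if }\gamma_i\ne\gamma_j,\\ \nu_j-\nu_i&\text{if }\gamma_i=\gamma_j.\end{cases} \tag{4}
$$

Here $c_j$ is the leading coefficient of the classical polynomial in $f_j$. By genericity, distinct seeds have distinct pairs $(\nu_j,\gamma_j)$, so $K\neq0$.

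**Theorem.** *Let $M,N$ be Maya diagrams and $a,b\in\mathbb Z$. Put*

$$
\Omega=\Omega(M,N;u,v),\qquad \widetilde\Omega=\Omega(M+a,\;N+b;\;x^{b-a}u,\;y^{-a-b}v).
$$

*Thus $\widetilde\Omega$ has parameters $\alpha-a+b$ and $\beta-\varepsilon(a+b)$.*

1. *For generic parameters, $\Omega=C\,\widetilde\Omega$ with a constant $C\ne0$.*
2. *The constant is $C=K/\widetilde K$, where $K$ and $\widetilde K$ are the products (4) for the two lists of seeds.*
3. *For all values of the parameters, $\Omega$ and $\widetilde\Omega$ are linearly dependent. Hence $\Omega$ is a constant multiple of $\widetilde\Omega$ whenever $\widetilde\Omega\not\equiv0$.*

### Comparison with the statement in [1]

In [1] the entries of (2) are written out as classical polynomials with shifted parameters. That paper uses $1-z$ in place of $z-1$, which multiplies the Jacobi determinant by $(-1)^{p(r-1)}$.

Three entries are misprinted in the general definitions of the arXiv version, as its own derivative formulas show. In $\Lambda$, the quantity $l_j+\alpha$ should be $l_j-\alpha$. The parameter $\beta$ in $\Pi$ and the parameter $\alpha$ in $\overline\Pi$ should be increased by $i-1$.

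In the notation of [1], the numbers of seeds of types $1,uv,u,v$ are $k,\bar k,\kappa,\bar\kappa$. So $p=\bar k+\kappa$ and $q=\bar k+\bar\kappa$. The shifts

$$
a=\bar d_1+\bar k,\qquad b=\bar\delta_1+\bar\kappa
$$

produce the canonical pair $[\lambda\mid\varnothing]\otimes[\mu\mid\varnothing]$. For this pair $\tilde q=0$ and $\tilde p=\kappa-\bar\kappa+b=\bar\delta_1+\kappa$. Part 1 then reads

$$
\mathcal P=C\;x^{(\bar k+\kappa)(\bar k+\kappa-1)-(\bar\delta_1+\kappa)(\bar\delta_1+\kappa-1)}\;
y^{(\bar k+\bar\kappa)(\bar k+\bar\kappa-1)}\;\widetilde{\mathcal P}.
$$

For $(x,y)=(z,1)$ this is the Laguerre equivalence relation of [1]. For $(x,y)=(z-1,z+1)$ it is the Jacobi relation, since the exponent of $x$ is even.

## 3. Proof of the equivalence

In this section the parameters are generic, and $\doteq$ means equality up to a nonzero constant factor. Put

$$
T_wf=\frac{(xy\,w f')'}{w}=xyf''+\tau f',\qquad \tau=(\alpha+1)y+(\beta+\varepsilon)x .
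$$

The only fact we use about classical polynomials is that $Q_n^w$ has degree $n$ and is an eigenfunction of $T_w$ [9, §§4.2, 4.21, 5.1]. This determines $Q_n^w$ up to a scalar. Indeed, $T_w$ is triangular on polynomials, and its diagonal entries, $\beta n$ or $n(n+\alpha+\beta+1)$, are distinct.

**Lemma.** *Let hats denote the seeds of $(xu,yv)$. Then $\psi_n'\doteq\hat\psi_{n-1}$ for every integer $n\neq0$, and $\phi_n'\doteq\hat\phi_n$ for every integer $n$.*

*Proof.* The product rule gives

$$
g\,T_w(h/g)=T_{w/g^2}h+g\,T_w(1/g)\,h .
$$

The coefficient $g\,T_w(1/g)$ is the constant $-\alpha(\beta+\varepsilon)$ for $g=u$, and the constant $-\beta(\alpha+1)$ for $g=v$. The case $g=uv$ is these two in succession. So, for every type $g$, the function $h/g$ is an eigenfunction of $T_w$ exactly when $h$ is an eigenfunction of $T_{w/g^2}$. Up to scalars, therefore, *the seeds of type $g$ are exactly the eigenfunctions of $T_w$ of the form (polynomial)$/g$.*

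Let $f=Q/g$ be a seed of degree $n$. Since $\tau'$ is constant and

$$
(T_wf)'=(T_{xyw}+\tau')f',\qquad f'=\frac{sQ'-tQ}{sg},
$$

the derivative $f'$ is a multiple of a seed of $(xu,yv)$ of the corresponding type $sg$. For $g=1,u,v,uv$, the top term of $sQ'-tQ$ is the leading coefficient of $Q$ times

$$
nz^{n-1},\qquad (n-\alpha)z^n,\qquad(\varepsilon n-\beta)z^n,\qquad\big(\varepsilon(n-\alpha)-\beta\big)z^{n+1},
$$

respectively. This vanishes only for $f=\psi_0$, and the degrees give the stated labels. ∎

**Proof of part 1.**

*Reflections.* Multiply every $f_j$ by $u$. By definition, a seed of $(u,v)$ of type $g$ becomes the seed of $(1/u,v)$ of type $g/u$ and the same degree. This exchanges the labels $\psi_n$ and $\phi_n$, replaces $p$ by $r-p$, and fixes $q$. In (3) the Wronskian gains the factor $u^r$, while $u^p$ becomes $u^{p-r}$. So the expression (3) is unchanged.

The same argument applies to multiplication by $v$. Doing both sends $\psi_n$ to $\psi_{-1-n}$ and $\phi_n$ to $\phi_{-1-n}$. Put $M^*=\{-1-n:n\notin M\}$, so that $I(M^*)=-1-I(M)$. We have shown

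$$
\Omega(M,N;u,v)\doteq\Omega(N,M;1/u,v), \tag{5}
$$

$$
\Omega(M,N;u,v)\doteq\Omega(M^*,N^*;1/u,1/v). \tag{6}
$$

*Translation.* We claim that

$$
\Omega(M,N;u,v)\doteq\Omega(M-1,N;xu,yv). \tag{7}
$$

Suppose first that $0\in M$. Then $\psi_0=1$ is one of the seeds. By (1) we may delete it and differentiate the others. Since $I(M-1)=(I(M)\setminus\{0\})-1$, the Lemma shows that this gives the seeds on the right of (7), up to nonzero scalars. The numbers $p$ and $q$ do not change, $r$ drops by one, and $(u,v)$ becomes $(xu,yv)$. So $ux^{r-p}$ and $vy^{r-q}$ do not change, and (7) follows from (3).

If $0\notin M$, then $(M-1)^*=M^*+1$ contains $0$. Using (6), the case just proved, and (6) again, we get

$$
\Omega(M-1,N;xu,yv)\doteq\Omega\Big(M^*+1,N^*;\frac1{xu},\frac1{yv}\Big)
\doteq\Omega\Big(M^*,N^*;\frac1u,\frac1v\Big)\doteq\Omega(M,N;u,v).
$$

So (7) always holds.

Applying (5), then (7), then (5) gives the same rule for the second diagram:

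$$
\Omega(M,N;u,v)\doteq\Omega(M,N-1;u/x,yv). \tag{8}
$$

Relations (7) and (8) are the cases $(a,b)=(-1,0)$ and $(0,-1)$, and these two translations generate $\mathbb Z^2$. ∎

This proves both equivalence relations. The rest of the paper adds the constant, the degenerate parameters and the potentials.

## 4. The constant

**Proof of part 2.** The product $K$ has three properties.

- Like the Wronskian, it is alternating, and homogeneous of degree one in each argument. So $\operatorname{Wr}/K$ is unaffected by permuting or rescaling the arguments.
- It is unchanged when all arguments are multiplied by $u$, or all by $v$. Such a multiplication changes neither the $c_j$ nor the differences in (4).
- It satisfies $K[1,f_2,\dots,f_r]=K[f_2',\dots,f_r']$. Indeed, differentiation multiplies $c_j$ by $\gamma_j$ if $\gamma_j\ne0$, and by $\nu_j$ otherwise. In both cases the factor is $\Delta_{1j}$. Differentiation also fixes $\gamma_j$ and changes $\nu_j$ by an amount that depends only on $\gamma_j$. So the remaining $\Delta_{ij}$ do not change.

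These are all the operations performed on the seeds in the proof of part 1. Hence (5)–(8) become equalities when $\Omega$ is replaced by $\Omega/K$. Thus $\Omega/K=\widetilde\Omega/\widetilde K$. ∎

**Example.** Take the Laguerre example of [1], with $\beta=-1$, $I(M)=\{3,1,-2\}$, $I(N)=\{3,-3\}$ and $(a,b)=(2,3)$. Then $I(M+2)=\{5,3,1\}$ and $I(N+3)=\{6,2,1\}$, and the new parameter is $\alpha+1$. With the seeds in the order listed,

$$
K=-\frac{(\alpha-2)\alpha(\alpha+1)}{36},\qquad
\widetilde K=-\frac{(\alpha-4)(\alpha-2)\,\alpha^2\,(\alpha+1)(\alpha+2)\cdots(\alpha+5)}{3240}.
$$

Since $p=2$ and $\tilde p=3$, we obtain

$$
\tfrac1{90}(\alpha-4)\,\alpha\,(\alpha+2)(\alpha+3)(\alpha+4)(\alpha+5)\;\mathcal P=z^{-4}\,\widetilde{\mathcal P}.
$$

This agrees with the constant found by explicit calculation in [1], provided the factorial printed there is read as a rising factorial.

## 5. Degenerate parameters

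**Proof of part 3.** Multiply $\Omega$ and $\widetilde\Omega$ by one sufficiently large power of $xy$. By (2) and (3), they become polynomials in $z$ whose coefficients are polynomials in the parameters. By part 1, the $2\times2$ minors of the two coefficient vectors vanish for generic parameters. Generic parameters are dense, so the minors vanish identically. ∎

The proviso $\widetilde\Omega\not\equiv0$ cannot be dropped. This remains so under the Jacobi hypothesis printed in [1], which asks only that $\alpha$ and $\beta$ be distinct non-integers.

For example, take $I(M)=\{-3\}$, $I(N)=\varnothing$, $(\alpha,\beta)=(\tfrac23,\tfrac43)$ and $(a,b)=(3,0)$. Then $\Omega=P_2^{(-2/3,-4/3)}$, whose value at $z=1$ is $2/9$. On the other hand,

$$
\widetilde\Omega=\operatorname{Wr}\big[P_2^{(-7/3,-5/3)},P_1^{(-7/3,-5/3)}\big]=0,
$$

because both polynomials are multiples of ${}_2F_1\big(-1,-2;-\tfrac43;\tfrac{1-z}2\big)$. The condition $\alpha\pm\beta\notin\mathbb Z$, which Takemura [3] also imposes, excludes such examples.

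## 6. The extended potentials

The equivalence of potentials in [1] follows directly. Assume generic parameters, and consider the following two settings.

- **Laguerre** ($\beta=-1$): $z=\omega\xi^2/2$, $E_n=2n\omega$, and
$$V=\frac{\omega^2\xi^2}4+\frac{\alpha^2-1/4}{\xi^2}-\omega(\alpha+1).$$
- **Jacobi:** $z=\cos2\xi$, $E_n=4n(n+\alpha+\beta+1)$, and
$$V=\frac{\alpha^2-1/4}{\sin^2\xi}+\frac{\beta^2-1/4}{\cos^2\xi}-(\alpha+\beta+1)^2.$$

Up to constants, which absorb the choice of branches, the Schrödinger seeds are $w^{1/2}(xy)^{1/4}f_j$, and $dz/d\xi$ is $(xy)^{1/2}$. Put $A=r-2p$ and $B=r-2q$. By (1), (3) and the chain rule, the Wronskian of these seeds in the variable $\xi$ is

$$
\mathcal W\doteq w^{r/2}(xy)^{r^2/4}\operatorname{Wr}[f_1,\dots,f_r]
=u^{A/2}x^{A^2/4}\,v^{B/2}y^{B^2/4}\,\Omega .
$$

It is nonzero because the seeds have distinct eigenvalues. Differentiating the elementary factor shows that the extended potential $V^{M,N}=V-2\,\partial_\xi^2\log\mathcal W$ is

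$$
V^{M,N}(\xi;\alpha,\beta)=V(\xi;\alpha+A,\beta+\varepsilon B)+E_{(A+B)/2}(\alpha,\beta)-2\,\partial_\xi^2\log\Omega .
$$

The translation by $(a,b)$ adds $a-b$ to $A$ and $a+b$ to $B$. So it fixes $\alpha+A$ and $\beta+\varepsilon B$. By the Theorem it also fixes the last term. Only the constant term changes, and we obtain

$$
V^{M,N}(\xi;\alpha,\beta)=V^{M+a,\,N+b}\big(\xi;\;\alpha-a+b,\;\beta-\varepsilon(a+b)\big)+E_{-a}(\alpha,\beta).
$$
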